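\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SDH}{\mathcal{SDH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
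\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A closed formula for semi-derived Hall algebras]
{A closed formula for semi-derived Hall algebras and tilting invariance
of Bridgeland--Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky attached to an exact category, subject to finiteness conditions,
semi-derived Hall algebras of bounded and of $\Z/2$-graded complexes. He proved
that they are associative, free over the quantum torus of acyclic complexes, and
invariant under exact functors which induce derived equivalences. He deduced that
tilting preserves Bridgeland's Hall algebra.

We give a short proof of these results, for both gradings at once. We write the
product as a weighted sum over $\Ext^1$ in the derived category, with no choice of
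a resolution. Freeness and invariance can be read off this formula, and
associativity comes down to reading a triangular $3\times3$ matrix in two ways. In
the bounded case, Gorsky's hypothesis on the existence of resolutions is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The product in a Hall algebra counts extensions. Ringel \cite{R} found the
positive half of a quantum group in the Hall algebra of a Dynkin quiver, and the
search for the other half led to Hall algebras of complexes. To\"en \cite{T} and
Xiao--Xu \cite{XX} defined Hall algebras of bounded derived categories. Their
structure constants contain a product over all negative extension groups, which
makes no sense for periodic complexes. Bridgeland \cite{B} obtained the whole
quantum group by another route: he took the Hall algebra of $\Z/2$-graded complexes
of projectives and inverted the acyclic ones.

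Bridgeland's definition depends on the projectives, and tilting changes them. To
overcome this, Gorsky \cite{G1} introduced the semi-derived Hall algebras of an
exact category $\cE$, one for bounded and one for $\Z/2$-graded complexes. His main
results say that each is a well-defined associative unital algebra, that it is free
over the quantum torus of acyclic complexes with a basis indexed by
quasi-isomorphism classes, and that it is preserved by exact functors inducing
equivalences of bounded derived categories. Tilting invariance of Bridgeland's
algebra follows.

In \cite{G1}, one multiplies two complexes by resolving the first. One must then
check independence of the resolution and compatibility with the torus and with the
defining relations. Associativity uses a hypothesis (C4) on compatible resolutions
of triples. Invariance goes through the derived category of the category of
complexes and its subcategory of complexes of acyclic complexes. The $\Z/2$-graded
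case needs a second development.

The purpose of this paper is to prove the same results without these steps. We start
from the formula
\[
[X,g]\diamond[Y,h]=w(g,h)\sum_{\varepsilon\in\Ext^1_{\cD}(X,Y)}
[E_\varepsilon,\;g+h+\delta(\varepsilon)].
\]
Here $X,Y$ are objects of the derived category $\cD$, and $E_\varepsilon$ is the
middle term of the triangle defined by $\varepsilon$. The labels $g,h$ lie in a
Grothendieck group $\Gamma$ of complexes. The \emph{defect} $\delta(\varepsilon)$
is the failure of the class in $\Gamma$ to be additive on $\varepsilon$. The
\emph{weight} $w$ is a bimultiplicative form on $\Gamma$, which compares
extensions of complexes with extensions in $\cD$. The key point is that
$w(\delta(\varepsilon),-)$ is the order of a kernel in a long exact sequence, and
this is exactly the multiplicity which appears in a triple product.

Several ingredients come from earlier work. A relative Grothendieck group like
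$\Gamma$, the conflation \eqref{cover}, and the two ideas behind
Lemma~\ref{torus}(b), namely taking classes of components and taking acyclic
summands, appear in \cite{G1}. The weight is a variant of the relative Euler form
of Frobenius categories in \cite[\S4]{G2}, which is also studied by comparing two
long exact sequences. Writing a derived Hall product as a sum over $\Ext^1$, and a
triple product as a sum over triples of extension classes, is due to Kontsevich and
Soibelman \cite[\S6.1]{KS}. We adapt their count, using $w$ and $\delta$ in place of
the product over negative extension groups. For hereditary abelian categories,
Lu--Peng \cite{LP} and Lin--Peng \cite{LiP} construct semi-derived algebras as
localized quotients of ordinary Hall algebras and prove invariance theorems, and
Zhang \cite{Z} expresses Bridgeland's product by derived Hall numbers. Lu
\cite[Appendix~A]{LW} extends the method of \cite{LP} to weakly $1$-Gorenstein
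categories. These last four constructions depend on homological dimension one, which
we do not assume. Our proofs use only standard facts on exact and derived
categories, and no result from the papers just discussed.

Section~2 fixes notation. In Section~3 we compare extension groups, and in
Section~4 we construct $\delta$ and $w$. Section~5 defines the algebra and shows
that it is free over the torus (Theorem~\ref{free}). In Section~6 we prove
associativity (Theorem~\ref{assoc}), identify the algebra with Gorsky's
(Theorem~\ref{same}), and prove derived invariance (Theorems~\ref{inv}
and~\ref{invtw}). Sections~7 and~8 deduce the comparison with Bridgeland's algebra
and its tilting invariance (Corollary~\ref{tilt}). We do not revisit the
applications of these theorems to quantum groups given in \cite{G1}.

\section{Preliminaries}

\subsection{Hall algebras}
Consider an essentially small exact category with finite groups $\Hom$ and
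$\Ext^1$. Its Hall algebra $\cH$ has the isomorphism classes of objects as a
$\Q$-basis. In the normalization of \cite{B}, the product is
\begin{equation}\label{hall}
[L]\diamond[M]=\frac1{|\Hom(L,M)|}\sum_{\varepsilon\in\Ext^1(L,M)}[\mt\varepsilon],
\end{equation}
where $\mt\varepsilon$ is the middle term of a conflation representing $\varepsilon$.

\subsection{Complexes}
Let $\cE$ be an idempotent complete exact category, and let $I$ be $\Z$ or $\Z/2$.
A \emph{complex} means a bounded complex over $\cE$ if $I=\Z$, and a $\Z/2$-graded
one if $I=\Z/2$. We write $\cC$ for the category of complexes with the
componentwise exact structure, $\cK$ for the homotopy category and $\cD$ for the
derived category. We put $\Ext^p_\cD(L,M)=\Hom_\cD(L,\Sigma^pM)$. A complex $K$ is
\emph{acyclic} if it is spliced from conflations $Z^i\infl K^i\defl Z^{i+1}$.

We use the following standard facts, see \cite{N}, \cite[\S11]{Kel} and
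\cite[\S10, Appendix~A]{Buh}. For $I=\Z/2$, acyclicity is tested on the unrolled
$2$-periodic complex.
\begin{itemize}
\item The acyclic complexes form a thick subcategory of $\cK$ with quotient $\cD$.
So morphisms in $\cD$ are fractions $fs^{-1}$ with $s$ a quasi-isomorphism, and
finitely many morphisms with the same source have a common denominator. A chain map
$f$ vanishes in $\cD$ if and only if $fs$ is null-homotopic for some
quasi-isomorphism $s$.
\item A conflation $M\overset{i}{\infl}E\defl L$ in $\cC$ gives a triangle in
$\cD$. Its \emph{class} in $\Ext^1_\cD(L,M)$ is, up to sign, the fraction
$L\leftarrow\cone(i)\to\Sigma M$. Composing classes gives \emph{canonical maps}
$\Ext^p_\cC(L,M)\to\Ext^p_\cD(L,M)$, which are natural in $L$ and $M$ and
compatible with exact functors.
\item A conflation of acyclic complexes induces conflations on the objects $Z^i$.
(This is checked in an ambient abelian category.)
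\end{itemize}

A chain map $f\colon L\to\Sigma M$ is a map of degree one with $df+fd=0$. We write
$E_f$ for $M\oplus L$ with the differential
$\left(\begin{smallmatrix}d&f\\0&d\end{smallmatrix}\right)$. The conflation
$M\infl E_f\defl L$ has class $\pm f$; this sign will play no role.

For $X\in\cE$, let $V_i(X)$ be the contractible complex $X\xrightarrow{1}X$ in
degrees $i$ and $i+1$. The exact functor $V_i$ is left adjoint to the exact functor
$M\mapsto M^i$, and an adjunction of exact functors extends to all $\Ext$ groups.
Put $VL=\bigoplus_iV_i(L^i)$. This is the cone of the identity of $\Sigma^{-1}L$.
We obtain a componentwise split conflation
\begin{equation}\label{cover}
\Sigma^{-1}L\infl VL\overset{c}{\defl}L,\qquad\text{with}\qquad
\Ext^p_\cC(VL,M)=\prod_{i\in I}\Ext^p_\cE(L^i,M^i).
\end{equation}

Call a deflation in $\cC$ \emph{trivial} if it is a quasi-isomorphism, that is, if
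its kernel is acyclic.

\begin{lemma}\label{triv}
Every quasi-isomorphism $s\colon L'\to L$ equals $s_1s_2^{-1}$ in $\cK$, where
$s_1,s_2$ are trivial deflations and $s_2$ is a homotopy equivalence. In particular,
complexes which are isomorphic in $\cD$ are linked by a zigzag of trivial deflations.
\end{lemma}

\begin{proof}
Take $s_1=(s,c)\colon L'\oplus VL\to L$ and the projection
$s_2\colon L'\oplus VL\to L'$.
\end{proof}

Let $\wt\cD\subset\cD$ be the triangulated subcategory generated by the stalk
complexes, and let $\wt\cE\subset\cC$ be its preimage. As cones are extensions,
$\wt\cE$ is the closure of the stalk complexes under extensions and
quasi-isomorphisms, which is the category used in \cite[\S9]{G1}. We have
$\wt\cE=\cC$ if $I=\Z$. The same holds if $\cE$ is abelian, since a complex is then
an extension of two complexes with zero differential.

\section{Finiteness conditions}

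Throughout, we assume the following.
\begin{itemize}
\item[(C1)] The exact category $\cE$ is linear over a field, essentially small and
idempotent complete.
\item[(C2)] The groups $\Ext^p_\cE(X,Y)$, $p\ge0$, are finite.
\item[(C3)] For fixed $X$ and $Y$, they vanish for large $p$.
\end{itemize}
When $I=\Z/2$, we also assume the condition called (C4$'$) in \cite{G1}:
\begin{itemize}
\item[(P)] Every object of $\cE$ has a finite resolution by projective objects.
\end{itemize}
By (C1) and (C2), the category $\cC$ is Krull--Schmidt. Let $\cP\subset\cE$ be the
subcategory of projectives. A \emph{$\cP$-complex} is a complex with components in
$\cP$. The complexes $\bigoplus_iV_i(Q_i)$ with $Q_i\in\cP$ are contractible, and
they are projective in $\cC$ by adjunction.

\begin{lemma}\label{proj}
Assume \textup{(P)}, with either grading.
\begin{itemize}
\item[(a)] An acyclic $\cP$-complex has the form $\bigoplus_iV_i(Q_i)$ with
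$Q_i\in\cP$. Every acyclic complex has a finite resolution by such complexes.
\item[(b)] Every complex $L$ admits a trivial deflation $P\defl L$ from a $\cP$-complex.
\item[(c)] If $P$ is a $\cP$-complex, the canonical map
$\Ext^p_\cC(P,M)\to\Ext^p_\cD(P,M)$ is bijective for all $M$ and all $p>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In an acyclic $\cP$-complex, $Z^i$ is an $n$-th syzygy of $Z^{i+n}$ for every $n$.
The projective dimensions of the $Z^j$ are bounded. So all $Z^i$ are projective,
and the complex is $\bigoplus_iV_i(Z^{i+1})$.

For any $L$, deflations $Q_i\defl L^i$ with $Q_i\in\cP$ give a conflation
$L_1\infl P_0\defl L$ with $P_0=\bigoplus_iV_i(Q_i)$. Unless $L$ is a
$\cP$-complex, the largest projective dimension of a component is smaller for $L_1$
than for $L$. We use induction on this number. If $L$ is acyclic, so is $L_1$, which
gives (a). If $P_1\defl L_1$ is a trivial deflation, so is
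$\cone(P_1\to P_0)\to L$, which gives (b).

The complexes $V\Sigma^{-j}P$ are projective in $\cC$. Dimension shifting along
\eqref{cover} therefore identifies the map in (c), up to sign, with
$\Hom_\cK(\Sigma^{-p}P,M)\to\Hom_\cD(\Sigma^{-p}P,M)$. This is bijective provided
that the total complex $\Hom^\bullet(P,K)$ is acyclic for all acyclic $K$. That
follows from (a), because the functor $\Hom^\bullet(P,-)$ is exact and takes
contractible complexes to acyclic ones.
\end{proof}

Fix $M$ and write $e^p(L)=\Ext^p_\cC(L,M)$, with $e^{-1}=0$. The next two
propositions both come from the exact sequence
\begin{equation}\label{les}
e^{p-1}(VL)\to e^{p-1}(\Sigma^{-1}L)\to e^p(L)\to e^p(VL)\to e^p(\Sigma^{-1}L)
\end{equation}
of the conflation \eqref{cover}.

\begin{proposition}\label{compare}
For any complexes $L,M$, all the groups $\Ext^p_\cC(L,M)$ and $\Ext^p_\cD(L,M)$ are
finite, and the canonical map between them is bijective for large $p$.
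\end{proposition}

\begin{proof}
By \eqref{cover}, \eqref{les} and induction on $p$,
\[
|e^p(L)|\le\prod_{j=0}^p\prod_{i\in I}|\Ext^{p-j}_\cE(L^{i-j},M^i)|<\infty .
\]
Let $I=\Z$. Only finitely many pairs $(i,j)$ have $L^{i-j}\ne0\ne M^i$, so
$e^p(L)=0$ for large $p$. Filtering $L$ and $M$ by stalk complexes shows that the
groups $\Ext^p_\cD(L,M)$ are also finite and vanish for large $p$.

Let $I=\Z/2$, and choose a trivial deflation $P\defl L$ from a $\cP$-complex. Its
kernel has finite projective dimension in $\cC$ by Lemma~\ref{proj}(a). So for large
$p$ we may replace $L$ by $P$ and apply Lemma~\ref{proj}(c). Since $\Sigma^2$ is
the identity, all the groups $\Ext^p_\cD(L,M)$ are then finite.
\end{proof}

\begin{proposition}\label{functor}
Let $F\colon\cE'\to\cE$ be an exact functor between categories satisfying our
assumptions, which induces an equivalence $\cD^b(\cE')\to\cD^b(\cE)$. Then $F$ is
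bijective on all the groups $\Ext^p_\cC$ and $\Ext^p_\cD$, and it induces an
equivalence $\wt\cD'\to\wt\cD$.
\end{proposition}

\begin{proof}
The functor $F$ is bijective on the groups $\Ext^p_{\cE'}$, hence on all $e^p(VL)$
by \eqref{cover}. Suppose that it is bijective on $e^{p-1}(L)$ for all $L$. The four
lemma, applied to the first four terms of \eqref{les}, shows that it is injective on
$e^p(L)$ for all $L$. Applied to the last four terms, it then gives surjectivity.
This proves the claim on $\Ext^p_\cC$. For $I=\Z$, the rest is the hypothesis.

Let $I=\Z/2$. By Proposition~\ref{compare}, $F$ is bijective on $\Ext^p_\cD(L,M)$
for large $p$, hence for all $p$ by periodicity. So the essential image of $\wt\cD'$
is a triangulated subcategory of $\wt\cD$. Each $X\in\cE$ is isomorphic in
$\cD^b(\cE)$ to $FN$ for a bounded complex $N$. Reducing the grading of $N$ modulo
$2$ gives an iterated extension of stalk complexes whose image in $\cD$ is
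isomorphic to $X$. So the essential image contains the stalk complexes, and it
equals $\wt\cD$.
\end{proof}

\section{Grothendieck groups, defect and weight}

Let $G$ be the Grothendieck group of the exact category of acyclic complexes. Let
$\Gamma$ be the abelian group generated by symbols $\wh M$, one for each isomorphism
class in $\cC$, with the relations $\wh E=\wh L+\wh M$ for all conflations
$M\infl E\defl L$ which split or have $M$ acyclic. Taking the class of the $i$-th
component defines a homomorphism $\Gamma\to K_0(\cE)$, $g\mapsto g^i$.

\begin{lemma}\label{torus}
\textup{(a)} The functors $V_i$ induce an isomorphism
$v\colon\bigoplus_{i\in I}K_0(\cE)\to G$.

\textup{(b)} The natural map $G\to\Gamma$ is injective.
\end{lemma}

\begin{proof}
(a) Sending an acyclic complex to the classes of its objects $Z^{i+1}$ gives a left
inverse of $v$. For $I=\Z/2$, surjectivity follows from Lemma~\ref{proj}(a). For
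$I=\Z$, an acyclic complex $K$ starting in degree $i$ is an extension of a shorter
acyclic complex by $V_i(K^i)$, and we use induction.

(b) Let $I=\Z$. The image of $v((x_i)_i)$ in $\Gamma$ has the components
$x_i+x_{i-1}$, and these determine the finitely supported sequence $(x_i)_i$.

Let $I=\Z/2$. We construct a retraction $\rho\colon\Gamma\to G$. For a complex $M$,
let $a(M)\in G$ be the class of the sum of the acyclic terms in a Krull--Schmidt
decomposition of $M$. Given $L$, choose a conflation $H\infl P\defl L$ with $H$
acyclic and $P$ a $\cP$-complex, and put $\rho(L)=a(P)-a(H)$. By
Lemma~\ref{proj}(c), every trivial deflation onto a $\cP$-complex splits. So for a
second choice $H'\infl P'\defl L$ we get Schanuel's isomorphism
\[
P\oplus H'\cong P\times_LP'\cong P'\oplus H .
\]
Hence $\rho(L)$ is well defined. It is additive on direct sums. Let
$K\infl L\defl M$ be a conflation with $K$ acyclic. The kernel of $P\defl M$ is an
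extension of $K$ by $H$, so $\rho(L)=a(K)+\rho(M)$. For $M=0$ this says that
$\rho(K)$ is the class of $K$ in $G$. Thus $\rho$ factors through $\Gamma$ and is a
retraction.
\end{proof}

From now on we regard $G$ as a subgroup of $\Gamma$. By Lemma~\ref{triv}, the coset
$\wh M+G$ depends only on the isomorphism class of $M$ in $\cD$.

\begin{lemma}\label{defect}
One can attach to each $\varepsilon\in\Ext^1_\cD(L,M)$, for all complexes $L$ and
$M$, a \emph{defect} $\delta(\varepsilon)\in\Gamma$ with the following properties.
It is unchanged when $\varepsilon$ is composed on either side with an isomorphism
of $\cD$. If $\varepsilon$ is the class of a conflation $M\infl E\defl L$, then
$\delta(\varepsilon)=\wh E-\wh L-\wh M$.
\end{lemma}

\begin{proof}
For a chain map $f\colon L\to\Sigma M$, put $\delta(f)=\wh{E_f}-\wh L-\wh M$. This
depends only on the homotopy class of $f$, as homotopic maps give isomorphic
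complexes $E_f$. If $s\colon L'\defl L$ is a trivial deflation, then
$E_{fs}\to E_f$ is a deflation with the same kernel, so $\delta(fs)=\delta(f)$.
Likewise $\delta(tf)=\delta(f)$ for a trivial deflation $t\colon M\defl M'$. By
Lemma~\ref{triv}, both equalities hold for all quasi-isomorphisms $s$ and $t$.
Equal fractions have a common expansion, so $\delta(fs^{-1}):=\delta(f)$ is well
defined. It is unchanged by composition with quasi-isomorphisms, and therefore
also with their inverses.

Given a conflation $M\overset{i}{\infl}E\defl L$, let $f\colon\cone(i)\to\Sigma M$
be the projection. The natural map $\cone(i)\to L$ and the map
\[
E_f=M\oplus E\oplus\Sigma M\to E,\qquad(m,e,n)\mapsto e-i(m),
\]
are deflations, both with kernel $\cone(1_M)$. Hence $\delta(f)=\wh E-\wh L-\wh M$.
\end{proof}

\begin{definition}
The \emph{weight} of a pair of complexes is
\[
w(L,M)=\frac1{|\Hom_\cC(L,M)|}\prod_{p\ge1}
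\left(\frac{|\Ext^p_\cD(L,M)|}{|\Ext^p_\cC(L,M)|}\right)^{(-1)^p}.
\]
By Proposition~\ref{compare}, almost all the factors equal $1$.
\end{definition}

\begin{lemma}\label{weight}
The weight extends to a bimultiplicative form $w\colon\Gamma\times\Gamma\to\Q^\times$.
If $\varepsilon$ is the class of a conflation $B\infl E\defl A$, then for every
complex $N$ and every $g\in\wh N+G$,
\begin{align*}
w(\delta(\varepsilon),g)&=\bigl|\ker\bigl(\Ext^1_\cD(A,N)\to\Ext^1_\cD(E,N)\bigr)\bigr|,\\
w(g,\delta(\varepsilon))&=\bigl|\ker\bigl(\Ext^1_\cD(N,B)\to\Ext^1_\cD(N,E)\bigr)\bigr|.
\end{align*}
\end{lemma}

\begin{proof}
Let $J$ and $J'$ be the two kernels. For large $n$, we have exact sequences
\begin{gather*}
0\to\Hom_\cC(A,N)\to\Hom_\cC(E,N)\to\dots\to\Ext^n_\cC(B,N)\to R\to0,\\
0\to J\to\Ext^1_\cD(A,N)\to\Ext^1_\cD(E,N)\to\dots\to\Ext^n_\cD(B,N)\to R\to0.
\end{gather*}
They end in the same group $R$, the kernel of $\Ext^{n+1}(A,N)\to\Ext^{n+1}(E,N)$,
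by Proposition~\ref{compare}. Comparing the alternating products of the orders, and
arguing dually, we obtain
\[
w(E,N)=w(A,N)\,w(B,N)\,|J|,\qquad w(N,E)=w(N,A)\,w(N,B)\,|J'|.
\]
Both kernels vanish if the conflation splits or if $B$ is acyclic. So $w$ extends
to $\Gamma\times\Gamma$, and the two formulas hold for $g=\wh N$. The kernels also
vanish if $N$ is acyclic. So adding an element of $G$ to $g$ changes nothing.
\end{proof}

If $L$ or $M$ is acyclic, then $w(L,M)$ is the inverse of the Euler form
\[
\langle L,M\rangle=\prod_{p\ge0}|\Ext^p_\cC(L,M)|^{(-1)^p}.
\]
The \emph{quantum torus of acyclic complexes} $\T$ of \cite{G1} is thus the group
algebra $\Q[G]$ with its product twisted by $w$.

\section{Definition of the semi-derived Hall algebras}

For $\varepsilon\in\Ext^1_\cD(X,Y)$, let $E_\varepsilon$ be the middle term of a
triangle $Y\to E_\varepsilon\to X\xrightarrow{\varepsilon}\Sigma Y$.

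\begin{definition}
The algebra $\SDH_I(\cE)$ has a $\Q$-basis of symbols $[X,g]$, where $X$ runs over
the isomorphism classes of $\wt\cD$ and $g$ runs over $\wh X+G$. Its product is
\begin{equation}\label{product}
[X,g]\diamond[Y,h]=w(g,h)\sum_{\varepsilon\in\Ext^1_\cD(X,Y)}
[E_\varepsilon,\;g+h+\delta(\varepsilon)].
\end{equation}
For a complex $M\in\wt\cE$, we put $[M]=[M,\wh M]$.
\end{definition}

By Lemma~\ref{defect}, the sum does not depend on the complexes representing $X$ and
$Y$, and each of its terms is a basis element.

\begin{theorem}\label{free}
The elements $[0,\kappa]$, $\kappa\in G$, span a copy of $\T$, and $[0]$ is a unit
element. The algebra $\SDH_I(\cE)$ is a free left and a free right $\T$-module. Any
set of representatives of the quasi-isomorphism classes in $\wt\cE$ gives a basis.
\end{theorem}

\begin{proof}
As $\delta(0)=0$, formula \eqref{product} gives
\begin{equation}\label{action}
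[0,\kappa]\diamond[X,g]=w(\kappa,g)\,[X,\kappa+g],\qquad
[X,g]\diamond[0,\kappa]=w(g,\kappa)\,[X,\kappa+g].
\end{equation}
By Lemma~\ref{torus}(b), the group $G$ acts simply transitively on $\wh X+G$.
\end{proof}

\begin{lemma}\label{ringel}
Let $L,M\in\wt\cE$. Suppose that the canonical map
$\Ext^p_\cC(L,M)\to\Ext^p_\cD(L,M)$ is surjective for $p=1$ and bijective for $p>1$.
Then $[L]\diamond[M]$ is given by the Hall formula \eqref{hall} of the category $\cC$.
\end{lemma}

\begin{proof}
Let $r$ be the order of the kernel for $p=1$. Then $w(L,M)=r/|\Hom_\cC(L,M)|$. Each
$\varepsilon\in\Ext^1_\cD(L,M)$ has $r$ preimages. By Lemma~\ref{defect}, the middle
term $E$ of each of them satisfies
$[E]=[E_\varepsilon,\wh L+\wh M+\delta(\varepsilon)]$.
\end{proof}

\section{Main properties}

\subsection{Associativity}

\begin{theorem}\label{assoc}
The product \eqref{product} is associative.
\end{theorem}

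\begin{proof}
Consider three basis elements $[A,a]$, $[B,b]$, $[C,c]$. We may replace $A$, $B$ and
$C$ by quasi-isomorphic complexes. The groups $\Ext^1_\cD$ are finite. So, replacing
first $B$ and then $A$, we can choose one chain map representing each class
\[
\alpha\in\Ext^1_\cD(A,B),\qquad\beta\in\Ext^1_\cD(B,C),\qquad\gamma\in\Ext^1_\cD(A,C).
\]
We denote it by the same letter. After replacing $A$ once more, we may assume that
$\beta\alpha$ is null-homotopic whenever it vanishes in $\cD$. For each such pair
$(\alpha,\beta)$, fix a map $h\colon A\to C$ of degree one with
$dh+hd+\beta\alpha=0$. Then, for each $\gamma$, we have a complex
\[
W=W(\alpha,\beta,\gamma)=\left(C\oplus B\oplus A,\quad
\begin{pmatrix}d&\beta&h+\gamma\\0&d&\alpha\\0&0&d\end{pmatrix}\right).
\]
We claim that both triple products are equal to
\begin{equation}\label{triple}
w(a,b)\,w(a,c)\,w(b,c)\sum_{\substack{\alpha,\beta,\gamma\\\beta\alpha=0\text{ in }\cD}}
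\bigl[W,\;a+b+c+\wh W-\wh A-\wh B-\wh C\bigr].
\end{equation}

Since $w$ is bimultiplicative, $([A,a]\diamond[B,b])\diamond[C,c]$ equals
\[
w(a,b)\,w(a,c)\,w(b,c)\sum_\alpha w(\delta(\alpha),c)
\sum_{\eta\in\Ext^1_\cD(E_\alpha,C)}
\bigl[E_\eta,\;a+b+c+\delta(\alpha)+\delta(\eta)\bigr].
\]
Fix $\alpha$ and consider the exact sequence
\[
\Ext^1_\cD(A,C)\to\Ext^1_\cD(E_\alpha,C)\to\Ext^1_\cD(B,C)
\xrightarrow{\ \beta\,\mapsto\,\pm\beta\alpha\ }\Ext^2_\cD(A,C).
\]
Let $\beta$ run over the kernel of the last map, and let $\gamma$ run over
$\Ext^1_\cD(A,C)$. By exactness, the chain map
$\eta=(\beta,\,h+\gamma)\colon E_\alpha\to\Sigma C$ then represents each element of
$\Ext^1_\cD(E_\alpha,C)$ as many times as there are elements in the kernel of the
first map. By Lemma~\ref{weight}, this number is $w(\delta(\alpha),c)$. Moreover,
$E_\eta=W$ and $\delta(\alpha)+\delta(\eta)=\wh W-\wh A-\wh B-\wh C$. This gives
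\eqref{triple}.

For the other bracketing, fix $\beta$ and read the last column of the matrix in
place of its first row. We have $W=E_\theta$ for
$\theta=\binom{h+\gamma}{\alpha}\colon A\to\Sigma E_\beta$, and
$\delta(\beta)+\delta(\theta)=\wh W-\wh A-\wh B-\wh C$. By the exact sequence
\[
\Ext^1_\cD(A,C)\to\Ext^1_\cD(A,E_\beta)\to\Ext^1_\cD(A,B)
\xrightarrow{\ \alpha\,\mapsto\,\pm\beta\alpha\ }\Ext^2_\cD(A,C)
\]
and Lemma~\ref{weight}, the maps $\theta$ represent each element of
$\Ext^1_\cD(A,E_\beta)$ exactly $w(a,\delta(\beta))$ times. So
$[A,a]\diamond([B,b]\diamond[C,c])$ is also equal to \eqref{triple}.
\end{proof}

\subsection{Comparison with Gorsky's definition}
In \cite[\S5, \S9.2]{G1}, the underlying space of the semi-derived Hall algebra is
the $\T$-bimodule $\cM(\cE)$ generated by the isomorphism classes $[M]$ of $\wt\cE$
with the relations
\begin{equation}\label{relations}
[L]=[K\oplus M]=\langle K,M\rangle\,[K]\diamond[M]=\langle M,K\rangle\,[M]\diamond[K],
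\end{equation}
for all conflations $K\infl L\defl M$ with $K$ acyclic. To multiply $[L]$ by $[M]$,
one chooses a conflation $K\infl L'\defl L$ with $K$ acyclic, such that the canonical
maps $\Ext^p_\cC(L',M)\to\Ext^p_\cD(L',M)$ are bijective for all $p>0$. It is
supplied by (C4) for $I=\Z$ and by Lemma~\ref{proj} for $I=\Z/2$. One then sets
\begin{equation}\label{gorsky}
[L]\diamond[M]=\frac1{\langle K,L\rangle}\,[K]^{-1}\diamond
\sum_{\varepsilon\in\Ext^1_\cC(L',M)}\frac{[\mt\varepsilon]}{|\Hom_\cC(L',M)|}
\end{equation}
and extends this rule $\T$-bilinearly.

\begin{theorem}\label{same}
The map $[M]\mapsto[M,\wh M]$ is an isomorphism of $\T$-bimodules
$\cM(\cE)\to\SDH_I(\cE)$. Formula \eqref{gorsky} holds in $\SDH_I(\cE)$ for every
conflation as above. Hence Gorsky's product is well defined, and his algebra is
$\SDH_I(\cE)$.
\end{theorem}

\begin{proof}
The relations \eqref{relations} hold in $\SDH_I(\cE)$ by \eqref{action}, so the map
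is defined. By these relations and Lemma~\ref{triv}, representatives of the
quasi-isomorphism classes generate $\cM(\cE)$ as a left $\T$-module. Their images
form a basis by Theorem~\ref{free}, so the map is bijective. Finally,
$[L]=\langle K,L\rangle^{-1}[K]^{-1}\diamond[L']$. Multiplying by $[M]$ and using
Theorem~\ref{assoc} and Lemma~\ref{ringel}, we get \eqref{gorsky}.
\end{proof}

\subsection{Derived invariance}

\begin{theorem}\label{inv}
Let $\cE'$ and $\cE$ satisfy \textup{(C1)--(C3)}, and also \textup{(P)} if $I=\Z/2$.
Let $F\colon\cE'\to\cE$ be an exact functor inducing an equivalence
$\cD^b(\cE')\to\cD^b(\cE)$. Then $[X,g]\mapsto[FX,Fg]$ is an isomorphism of algebras
$\SDH_I(\cE')\to\SDH_I(\cE)$.
\end{theorem}

\begin{proof}
Being exact, $F$ induces a map $\Gamma'\to\Gamma$ and preserves defects. It is
bijective on $K_0(\cE')=K_0(\cD^b(\cE'))$, hence on $G'$ by Lemma~\ref{torus}(a). By
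Proposition~\ref{functor}, it preserves $w$ and induces a triangle equivalence
$\wt\cD'\to\wt\cD$. So it maps the basis bijectively to the basis, and it preserves
\eqref{product} term by term.
\end{proof}

Let now $I=\Z/2$ and extend scalars to $\mathbb C$. Write $\langle-,-\rangle_\cE$ for
the multiplicative Euler form on $K_0(\cE)$. The \emph{twisted} algebra has the product
\[
[X,g]*[Y,h]=\sqrt{\langle g^0,h^0\rangle_\cE\,\langle g^1,h^1\rangle_\cE}\;\,
[X,g]\diamond[Y,h].
\]
The \emph{reduced twisted} algebra is its quotient by the relations $[K]=1$, for all
acyclic $K$ with $K\cong\Sigma K$. These are the conventions of \cite{B} and \cite{G1}.

\begin{theorem}\label{invtw}
The twisted and the reduced twisted algebras are associative and unital. A functor
$F$ as in Theorem~\ref{inv} induces isomorphisms of both.
\end{theorem}

\begin{proof}
The twist is bimultiplicative, and $\delta(\varepsilon)^i=0$ for all $\varepsilon$
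and $i$. So $*$ is associative. The functor $F$ preserves $\langle-,-\rangle_\cE$,
hence the twist.

By adjunction, $\langle V_i(X),V_j(Y)\rangle=\langle X,Y\rangle_\cE$ for all
$i,j\in\Z/2$. So $[0,\kappa]*[0,\kappa']=[0,\kappa+\kappa']$ for
$\kappa,\kappa'\in G$. An acyclic complex $K\cong\Sigma K$ has $Z^0\cong Z^1$, so
its class has the form $v(x,x)$. Conversely, each $V_0(X)\oplus V_1(X)$ is such a
complex. The reduction therefore amounts to the relations $[0,v(x,x)]=1$ for all
$x\in K_0(\cE)$, and $F$ matches these bijectively.
\end{proof}

\section{Case with enough projectives}

In this section we assume (P), with either grading. We give $\cP$ the split exact
structure. For $\cE$ abelian and $I=\Z/2$, the \emph{Bridgeland--Hall algebra} of
$\cE$ is the Hall algebra of all $\cP$-complexes, localized at the acyclic ones. It
has twisted and reduced versions, defined as above.

\begin{proposition}\label{bridgeland}
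The maps $[M]\mapsto[M]$ induce isomorphisms of algebras
\[
\cH(\wt\cP)\bigl[[K]^{-1}\mid K\text{ acyclic}\bigr]
\xrightarrow{\sim}\SDH_I(\cP)\xrightarrow{\sim}\SDH_I(\cE).
\]
For $I=\Z/2$, they are compatible with the twist and the reduction. If $\cE$ is
abelian, then $\wt\cP$ consists of all $\cP$-complexes, so the algebra on the left is
the Bridgeland--Hall algebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{proj}, the inclusion $\cP\to\cE$ induces an equivalence of bounded
derived categories. So the second map is an isomorphism by Theorems~\ref{inv}
and~\ref{invtw}.

The first map is a homomorphism by Lemmas~\ref{proj}(c) and~\ref{ringel}, applied to
$\cP$. By Lemma~\ref{proj}(c), acyclic complexes are projective and injective among
$\cP$-complexes. So the relations \eqref{relations} hold in $\cH(\wt\cP)$, and they
give a map from $\cM(\cP)$ to the localization. It is onto, because each $[K]$
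commutes with each $[M]$ up to a scalar. Its composite with the first map is
bijective by Theorem~\ref{same}. So the first map is bijective. The twist and the
reduction are given by the same rules on both sides.

If $\cE$ is abelian, every $\cP$-complex lies in $\wt\cE$. By
Proposition~\ref{functor}, it is isomorphic to an object of $\wt\cP$ in the derived
category of $\cE$, and therefore in that of $\cP$. So it lies in $\wt\cP$.
\end{proof}

\begin{remark}
If $\cE$ is also hereditary, the kernel of $P\defl L$ in Lemma~\ref{proj}(b) is an
acyclic $\cP$-complex, so it is projective in $\cC$. Then Lemma~\ref{ringel} applies
to all pairs in $\wt\cE$. This recovers the result of \cite{G1} that the product is
given by the ordinary Hall formula in the hereditary case.
\end{remark}

\section{Tilting objects}

An object $T\in\cE$ is \emph{tilting} if $\Ext^p_\cE(T,T)=0$ for $p>0$, the smallest
thick subcategory of $\cD^b(\cE)$ containing $T$ is $\cD^b(\cE)$, and $\End(T)$ has
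finite global dimension. We give $\add T$ the split exact structure.

\begin{corollary}\label{tilt}
Let $\cE$ satisfy \textup{(C1)--(C3)}, and also \textup{(P)} if $I=\Z/2$. Let
$T\in\cE$ be a tilting object. Then $\Hom(T,-)$ and the inclusion induce isomorphisms
\[
\SDH_I(\md\End(T))\xleftarrow{\sim}\SDH_I(\add T)\xrightarrow{\sim}\SDH_I(\cE).
\]
For $I=\Z/2$, they are compatible with the twist and the reduction.

In particular, let $\Lambda$ be a finite-dimensional algebra of finite global
dimension over a finite field, and let $T$ be a tilting $\Lambda$-module. Then the
Bridgeland--Hall algebras of $\md\Lambda$ and $\md\End(T)$ are canonically
isomorphic, and so are their twisted and reduced versions.
\end{corollary}

\begin{proof}
The categories $\add T$ and $\md\End(T)$ satisfy (C1)--(C3) and (P). The functor
$\Hom(T,-)$ identifies $\add T$ with the projective $\End(T)$-modules, so it induces
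an equivalence of bounded derived categories. Since $\Ext^p_\cE(T,T)=0$ for $p>0$,
the functor $\cD^b(\add T)=\cK^b(\add T)\to\cD^b(\cE)$ is fully faithful on stalk
complexes, hence everywhere. Its source is Krull--Schmidt, so its essential image is
thick, and thus equals $\cD^b(\cE)$. Now apply Theorems~\ref{inv} and~\ref{invtw}
and Proposition~\ref{bridgeland}.
\end{proof}

For $I=\Z$, the corollary covers coherent sheaves on a smooth projective variety over
a finite field which has a tilting bundle, since these satisfy (C1)--(C3).

\begin{remark}
The formula of \cite[\S8]{G1} for the inverse isomorphism also follows. Let
$0\to M\to T_0\to\dots\to T_n\to0$ be an exact sequence in $\wt\cE$, where the $T_j$
are complexes over $\add T$ and are acyclic for $j>0$. Put
$T_{\rm ev}=\bigoplus_jT_{2j}$ and $T_{\rm odd}=\bigoplus_jT_{2j+1}$. A conflation
with an acyclic end term has class $0$, hence defect $0$. So
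$\wh M+\wh T_{\rm odd}=\wh T_{\rm ev}$, and \eqref{action} gives
$[M]=\langle M,T_{\rm odd}\rangle^{-1}\,[T_{\rm ev}]\diamond[T_{\rm odd}]^{-1}$.
\end{remark}

\end{document}
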